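\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\ls}{\lesssim}
\newcommand{\Hatb}{\widetilde H^{p,q,\gamma}_{\mathrm{atb},\rho}(\mu)}
\newcommand{\Hmb}{\widetilde H^{p,q,\gamma,\epsilon}_{\mathrm{mb},\rho}(\mu)}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the boundedness of Calder\'on--Zygmund operators
on Hardy spaces $H^p$ over non-homogeneous metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\X,d,\mu)$ be a geometrically doubling and upper doubling metric
measure space. Fu, Lin, Yang and Yang proved that an $L^2(\mu)$-bounded
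Calder\'on--Zygmund operator $T$ maps their atomic and molecular Hardy
spaces into $L^p(\mu)$ and, if $T^*1=0$, maps an atomic Hardy space into a
molecular one. This article gives a short proof of both statements, for
wider ranges of the parameters. We correct $T$ by a rank-one operator that
vanishes on functions with integral zero. After this correction, each term
of a molecular block can be estimated by itself. The same argument applies
to generalized fractional integrals.
\end{abstract}

\noindent\textbf{Keywords}\quad non-homogeneous metric measure space,
Hardy space, atomic block, molecular block, Calder\'on--Zygmund operator,
fractional integral

\noindent\textbf{MSC}\quad 42B20, 42B30, 30L99

\section{Introduction}

For $p\in(0,1]$, the Hardy space $H^p(\mathbb R^D)$ takes the place of
$L^p(\mathbb R^D)$ in the theory of singular integrals \cite{fs}. Its
descriptions by atoms and molecules carry over to spaces with a doubling
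measure; see \cite{cw,tw}. For measures on $\mathbb R^D$ that only have
polynomial growth, Tolsa \cite{t} replaced atoms by atomic blocks and
proved that Calder\'on--Zygmund operators map the resulting space $H^1$
into $L^1$. Chen, Meng and Yang \cite{cmy} then obtained boundedness on
$H^1$ itself.

Hyt\"onen \cite{h} united the two settings in the class of non-homogeneous
metric measure spaces. There the atomic theory of $H^1$ is due to
Hyt\"onen, Yang and Yang \cite{hyy} and to Bui and Duong \cite{bd}, and the
molecular theory to Fu, Yang and Yang \cite{fyy}. The range $p<1$ was
reached by Fu, Lin, Yang and Yang \cite{flyy}; see \cite{jl} for later work
in this range.

The main boundedness theorem of \cite{flyy} has two parts. Let $T$ be an
$L^2(\mu)$-bounded Calder\'on--Zygmund operator with smoothness exponent
$\delta$, let $\nu$ be the growth exponent of the dominating function, and
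let $\frac{\nu}{\nu+\delta}<p\le1<q<\infty$ and $\gamma\ge1$.
\begin{itemize}
\item[(a)] For $\rho>1$, the operator $T$ is bounded from
$\widetilde H^{p,q,\gamma,\delta}_{\mathrm{mb},\rho}(\mu)$ and from $\Hatb$
into $L^p(\mu)$ \cite[Theorem 4.8 and Corollary 4.9]{flyy}.
\item[(b)] If $T^*1=0$ and $\rho\ge2$, then $T$ is bounded from
$\widetilde H^{p,q,\gamma+1}_{\mathrm{atb},\rho(\rho+1)}(\mu)$ into $\Hmb$
with $\epsilon=\frac12(\delta-\frac\nu p+\nu)$ \cite[Theorem 4.11]{flyy}.
\end{itemize}
Our purpose is to give a short proof of (a) and (b). The duality and
comparison results in Sections 6--10 of \cite{flyy} are a separate subject
and are not treated here.

The obstacle in (a) is that a molecular block has integral zero, while its
terms do not. The proof in \cite{flyy} cuts both the block and the domain
of integration into annuli and compares the two indices. This leads to
seven multiple sums, which are estimated for $\rho=2$ and $\gamma=1$. The
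classical alternative \cite{cw,tw} is to subtract an average from each term
and so obtain atoms. In the present setting this is done in \cite{fyy} for
$p=1$. For $p<1$ it is done in \cite[Theorem 7.9]{flyy} only for a variant
of the spaces and under an extra doubling hypothesis.

We subtract a point mass instead of an average. If the block is associated
with the ball $B$ and $K$ is the kernel of $T$, we use
\[
T_Bf:=Tf-\chi_{\X\setminus B}\,K(\cdot,c_B)\int_\X f\,d\mu .
\]
This operator agrees with $T$ on the block. It also maps each single term
into $L^p(\mu)$, with a loss that is only logarithmic in the scale of the
term (Lemma \ref{key}). Part (a) follows by summing over the terms. No
annuli have to be compared, and no doubling balls are needed.

The ingredients have earlier sources. Treating separately the regions near,
at moderate distance from, and far from a block is Tolsa's method \cite{t},
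also used in \cite{bd,hyy}. Subtracting $K(x,c_B)$ is classical, and in
\cite{flyy} it is applied to the terms lying well inside the annulus that
contains $x$. Comparison with point masses appears in the weak type
estimate of Nazarov, Treil and Volberg \cite{ntv}. Our simplification is to
make the subtraction once, for all terms and all $x\notin B$. For (b) we
keep the outline of \cite{cmy,fyy,flyy}, but one elementary estimate
(Lemma \ref{coef}) replaces the list of properties of the discrete
coefficient in \cite[Lemmas 2.8 and 2.9]{flyy}. The only outside theorem
used for (a) and (b) is the Lebesgue space theory of $T$ (Lemma \ref{leb}),
on which \cite{flyy} also relies.

Section \ref{s2} describes the setting, and Section \ref{s3} recalls the
Hardy spaces. Section \ref{s4} proves (a) and (b), and Section \ref{s5}
adapts the argument to fractional integrals.

We close the introduction with some notation. A ball $B$ is open and has a
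specified center $c_B$ and radius $r_B$, and $tB:=B(c_B,tr_B)$. We write
$\|\cdot\|_p$ for $\|\cdot\|_{L^p(\mu)}$ and $\chi_E$ for the indicator of
$E$. Constants implied by $\ls$ may depend on the space, the operator and
the fixed parameters, but never on balls, functions or summation indices.

\section{Preliminaries}\label{s2}

\begin{definition}[\cite{h}]
A metric space $(\X,d)$ with a Borel measure $\mu$ is a
\emph{non-homogeneous metric measure space} if two conditions hold. First
(\emph{geometric doubling}), every ball can be covered by a bounded number
of balls of half its radius. Second (\emph{upper doubling}), there is a
function $\lambda:\X\times(0,\infty)\to(0,\infty)$, non-decreasing in the
second variable, such that
\begin{equation}\label{ud}
\mu(B(x,r))\le\lambda(x,r)\le C_{(\lambda)}\lambda(x,r/2)
\qquad(x\in\X,\ r>0).
\end{equation}
We put $\nu:=\log_2C_{(\lambda)}$.
\end{definition}

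We work on such a space and keep the two standing conventions of
\cite{flyy}. The first is that $\lambda(x,r)\le C_{(\lambda)}\lambda(y,r)$
whenever $d(x,y)\le r$, which can always be arranged
\cite[Proposition 1.3]{hyy}. The second is that an inclusion $Q\subset S$
of balls entails $r_Q\le2r_S$.

For a ball $R$, set
\[
\lambda(R):=\lambda(c_R,r_R),\qquad
\theta(R):=\frac{\mu(R)}{\lambda(R)}\le1,\qquad
w_R(x):=\frac1{\lambda(c_R,d(x,c_R))}\quad(x\ne c_R).
\]
By \eqref{ud} and the first convention, for $L\ge1$,
\begin{equation}\label{cmp}
\lambda(R)\ls L^\nu\lambda(S)\qquad
\text{if } r_R\le Lr_S\text{ and }d(c_R,c_S)\le Lr_S .
\end{equation}
Hence, for fixed $\rho>1$ and $u\in(0,1]$, and every integer $i$,
\begin{equation}\label{ann}
\int_{\rho^iR\setminus\rho^{i-1}R}w_R^u\,d\mu
\le\frac{\mu(\rho^iR)}{\lambda(\rho^{i-1}R)^u}
\ls\theta(\rho^iR)\,\lambda(\rho^iR)^{1-u}.
\end{equation}

\begin{definition}[\cite{flyy}]
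Let $\rho>1$ and $p\in(0,1]$. For balls $Q\subset S$, let $N$ be the least
integer with $\rho^Nr_Q\ge r_S$. The \emph{discrete coefficient} is
\begin{equation}\label{K}
\widetilde K^{(\rho),p}_{Q,S}:=
\bigg\{1+\sum_{j=-\lfloor\log_\rho2\rfloor}^{N}\theta(\rho^jQ)^p
\bigg\}^{1/p}.
\end{equation}
\end{definition}

\begin{lemma}\label{coef}
Fix $\rho,h>1$, $L\ge1$ and $p\in(0,1]$. If $Q\subset S$ and $R$ is
concentric with $Q$, with $r_R\ge r_Q$, then
\[
\sum_{i\ge0:\ h^ir_R\le Lr_S}\theta(h^iR)^p
\ls\big[\widetilde K^{(\rho),p}_{Q,S}\big]^p .
\]
\end{lemma}

\begin{proof}
Given $i$, let $j\ge0$ be the least integer with $\rho^jr_Q\ge h^ir_R$.
These two radii differ by a factor less than $\rho$, so
$\theta(h^iR)\ls\theta(\rho^jQ)$. Each $j$ comes from boundedly many $i$,
and $j\le N+1+\log_\rho L$. The terms with $j\le N$ occur in \eqref{K}.
The others are bounded in number and each is at most $1$.
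\end{proof}

\section{Atomic and Molecular Hardy Spaces}\label{s3}

Fix $0<p\le1<q<\infty$. Let $\mathcal L:=L^2(\mu)$ if $p<1$ and
$\mathcal L:=L^1(\mu)$ if $p=1$. Both kinds of blocks are built from the
same functions, so we give these a name.

\begin{definition}
Let $\rho>1$ and $\gamma\ge1$. A function $a$ is a
\emph{$(\rho,\gamma)$-piece for the ball $S$} if it is supported in a ball
$Q\subset S$ and
\begin{equation}\label{size}
\|a\|_q\le\mu(\rho Q)^{1/q-1}\lambda(S)^{1-1/p}
\big[\widetilde K^{(\rho),p}_{Q,S}\big]^{-\gamma}.
\end{equation}
We call $Q$ the \emph{supporting ball} of $a$.
\end{definition}

By H\"older's inequality, every such piece satisfies
\begin{equation}\label{L1}
\|a\|_1\le\lambda(S)^{1-1/p}
\big[\widetilde K^{(\rho),p}_{Q,S}\big]^{-\gamma}.
\end{equation}

The next definition is \cite[Definitions 3.2 and 4.1]{flyy} in this
language.

\begin{definition}
Let $\rho>1$, $\gamma\ge1$ and $\epsilon>0$, and let $b\in\mathcal L$ have
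integral zero.

(i) We call $b$ an \emph{atomic block} if $b=t_1a_1+t_2a_2$, where
$t_1,t_2\in\mathbb C$ and $a_1,a_2$ are $(\rho,\gamma)$-pieces for one ball
$B$. We put $|b|_{\rm atb}:=|t_1|+|t_2|$.

(ii) We call $b$ a \emph{molecular block} if, for some ball $B$,
\[
b=\sum_{k=0}^\infty\sum_{j=1}^{M_k}\rho^{-k\epsilon}t_{k,j}a_{k,j}
\ \text{ in }\mathcal L,\qquad
|b|_{\rm mb}^p:=\sum_{k,j}|t_{k,j}|^p<\infty .
\]
Here $M_0$ and $M_1=M_2=\cdots$ are finite, and zero terms are allowed.
Each $a_{k,j}$ is a $(\rho,\gamma)$-piece for $\rho^{k+2}B$ whose
supporting ball lies in $U_k(B)$, where $U_0(B):=\rho^2B$ and
$U_k(B):=\rho^{k+2}B\setminus\rho^{k-2}B$ for $k\ge1$.

(iii) Consider the functions $f=\sum_ib_i$, where the series converges in
$\mathcal L$, the $b_i$ are atomic blocks and
$\sum_i|b_i|_{\rm atb}^p<\infty$. Give $f$ the quasi-norm
$\inf(\sum_i|b_i|^p_{\rm atb})^{1/p}$, the infimum being over all such
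representations. The completion of this space is the \emph{atomic Hardy
space} $\Hatb$. Molecular blocks define the \emph{molecular Hardy space}
$\Hmb$ in the same way.
\end{definition}

All target spaces below are complete. It therefore suffices to prove our
estimates for the functions $f=\sum_ib_i$ in (iii).

\section{Boundedness of Calder\'on--Zygmund Operators}\label{s4}

\begin{definition}\label{cz}
A \emph{Calder\'on--Zygmund kernel} is a function $K$, locally integrable
off the diagonal of $\X\times\X$, such that for some $\delta\in(0,1]$ and
$c_{(K)}>0$,
\begin{align}
|K(x,y)|&\ls\frac1{\lambda(x,d(x,y))},\label{k1}\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
&\ls\Big[\frac{d(x,x')}{d(x,y)}\Big]^\delta\frac1{\lambda(x,d(x,y))},
\label{k2}
\end{align}
where \eqref{k2} is required when $d(x,y)\ge c_{(K)}d(x,x')$. A linear
operator $T$ is a \emph{Calder\'on--Zygmund operator} with kernel $K$ if,
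for bounded $f$ with bounded support,
\begin{equation}\label{rep}
Tf(x)=\int_\X K(x,y)f(y)\,d\mu(y),\qquad x\notin\supp f .
\end{equation}
\end{definition}

The following result is due to Bui and Duong \cite{bd} and, independently
for non-atomic measures, to Hyt\"onen, Liu, Yang and Yang
\cite[Theorem 1.1]{hlyy}.

\begin{lemma}\label{leb}
A Calder\'on--Zygmund operator that is bounded on $L^2(\mu)$ extends to a
bounded operator from $L^1(\mu)$ into $L^{1,\infty}(\mu)$, and on
$L^q(\mu)$ for every $q\in(1,\infty)$.
\end{lemma}

In the rest of this section $T$ is such an operator, and
\begin{equation}\label{range}
\frac\nu{\nu+\delta}<p\le1<q<\infty,\qquad\text{so that}\qquad
\kappa:=\delta-\nu\Big(\frac1p-1\Big)>0 .
\end{equation}

Fix $h>1$ and $A\ge\max\{2,c_{(K)}\}$, and let $f\in L^1(\mu)$ be supported
in a ball $R$. Truncating $f$ shows that \eqref{rep} holds for almost every
$x$ at positive distance from $R$. If $x\notin hR$ and $y\in R$, then
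$d(x,y)\ge(1-1/h)d(x,c_R)$. So \eqref{k1} and \eqref{cmp} give
\begin{equation}\label{near}
|Tf(x)|\ls\|f\|_1w_R(x)\qquad\text{for a.e. }x\notin hR,
\end{equation}
and likewise $|K(x,c_R)|\ls w_R(x)$. By \eqref{k2},
\begin{equation}\label{far}
\Big|Tf(x)-K(x,c_R)\int_\X f\,d\mu\Big|
\ls\|f\|_1\Big[\frac{r_R}{d(x,c_R)}\Big]^\delta w_R(x)
\qquad\text{for a.e. }x\notin AR .
\end{equation}

For a ball $B$ and $f\in L^1(\mu)$, define
\[
T_Bf:=Tf-\chi_{\X\setminus B}\,K(\cdot,c_B)\int_\X f\,d\mu .
\]
The next lemma assumes no cancellation.

\begin{lemma}\label{key}
Let $\rho>1$ and $\gamma\ge1$. If $k\ge0$ is an integer and $a$ is a
$(\rho,\gamma)$-piece for $\rho^kB$, then $\|T_Ba\|_p^p\ls k+1$.
\end{lemma}

\begin{proof}
Put $S:=\rho^kB$. Let $Q$ be the supporting ball of $a$, and let
$\Lambda:=\widetilde K^{(\rho),p}_{Q,S}\ge1$. On $AS$ we estimate the two
terms of $T_Ba$ separately, using \eqref{near} with $R=Q$ and $h=\rho$. Off
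$AS$ we use \eqref{far} with $R=S$. This gives
\begin{equation}\label{split}
\|T_Ba\|_p^p\ls\int_{\rho Q}|Ta|^p\,d\mu+\|a\|_1^p\,(J_1+J_2+J_3),
\end{equation}
where
\[
J_1:=\int_{AS\setminus\rho Q}w_Q^p\,d\mu,\qquad
J_2:=\int_{AS\setminus B}w_B^p\,d\mu,\qquad
J_3:=\int_{\X\setminus AS}
\Big[\frac{r_S}{d(\cdot,c_B)}\Big]^{\delta p}w_B^p\,d\mu .
\]
By H\"older's inequality, Lemma \ref{leb}, \eqref{size} and \eqref{cmp},
\[
\int_{\rho Q}|Ta|^p\,d\mu\ls\mu(\rho Q)^{1-p/q}\|a\|_q^p
\le\Big[\frac{\mu(\rho Q)}{\lambda(S)}\Big]^{1-p}\ls1 .
\]

Each $J_n$ is estimated by summing \eqref{ann} and applying \eqref{cmp}.
An annulus $\rho^iQ\setminus\rho^{i-1}Q$ that meets $AS$ has
$\rho^ir_Q\le\rho(A+1)r_S$. Since $\theta\le\theta^p$, Lemma \ref{coef}
yields
\[
J_1\ls\lambda(S)^{1-p}\Lambda^p .
\]
The set $AS\setminus B$ is covered by $O(k+1)$ annuli
$\rho^iB\setminus\rho^{i-1}B$ with $\rho^ir_B\le\rho Ar_S$, so
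\[
J_2\ls(k+1)\lambda(S)^{1-p}.
\]
Finally,
\[
J_3\ls\sum_{i\ge1}\rho^{-i\delta p}\lambda(\rho^iS)^{1-p}
\ls\lambda(S)^{1-p}\sum_{i\ge1}\rho^{-i\kappa p}\ls\lambda(S)^{1-p}.
\]
Since $\|a\|_1^p\le\lambda(S)^{p-1}\Lambda^{-p}$ by \eqref{L1}, the lemma
follows from \eqref{split}.
\end{proof}

We can now prove statement (a), whose molecular part is the case
$\epsilon=\delta$ of the following theorem.

\begin{theorem}\label{main}
Let $T$ be a Calder\'on--Zygmund operator bounded on $L^2(\mu)$. Let $p,q$
satisfy \eqref{range}, and let $\rho>1$, $\gamma\ge1$ and $\epsilon>0$.
Then $T$ is bounded from $\Hmb$ and from $\Hatb$ into $L^p(\mu)$.
\end{theorem}

\begin{proof}
Let $b$ be a block of either kind with ball $B$, and let $|b|_*$ denote
$|b|_{\rm atb}$ or $|b|_{\rm mb}$. Since $(k+3)\rho^{-k\epsilon p}$ is
bounded in $k$, we can write
\begin{equation}\label{form}
b=\sum_it_ia_i,\qquad\sum_i(k_i+1)|t_i|^p\ls|b|_*^p,
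\end{equation}
where $k_i\ge0$ and $a_i$ is a $(\rho,\gamma)$-piece for $\rho^{k_i}B$.
By \eqref{L1}, $\|a_i\|_1\le\lambda(B)^{1-1/p}$, so the series converges
absolutely in $L^1(\mu)$. By the weak type bound in Lemma \ref{leb}, a
subsequence of the partial sums of $\sum_it_iT_Ba_i$ converges almost
everywhere to $T_Bb$. Moreover $T_Bb=Tb$, because $b$ has integral zero.
Fatou's lemma and Lemma \ref{key} now give
\[
\|Tb\|_p^p\le\sum_i|t_i|^p\|T_Ba_i\|_p^p\ls|b|_*^p .
\]
If $f=\sum_ib_i$ in $\mathcal L$, then $\sum_iTb_i$ converges to $Tf$ in
measure. Hence $\|Tf\|_p^p\ls\sum_i|b_i|_*^p$, again by Fatou's lemma.
Taking the infimum over the representations of $f$ finishes the proof.
\end{proof}

\begin{remark}
The proof uses only $\int b\,d\mu=0$ and \eqref{form}. The annuli $U_k(B)$
and the numbers $M_k$ play no role, and the geometric decay
$\rho^{-k\epsilon}$ could be weakened to $(k+1)^{-1/p}$.
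\end{remark}

We turn to statement (b). As in \cite{flyy}, $T^*1=0$ means that
$\int_\X Tg\,d\mu=0$ for every bounded $g$ with bounded support and
integral zero.

\begin{theorem}\label{second}
Let $T,p,q,\gamma$ be as in Theorem \ref{main}, and assume $T^*1=0$. If
$1<\rho<\tau<\infty$ and $0<\epsilon<\kappa$, then $T$ is bounded from
$\widetilde H^{p,q,\gamma+1}_{\mathrm{atb},\tau}(\mu)$ into $\Hmb$.
\end{theorem}

\begin{proof}
Choose $A\ge\max\{2,c_{(K)}\}$ with $\rho(A+1)+1\le\rho^2A$, and $h>1$ with
$h^2\le\min\{\rho,\tau/\rho\}$. Let $b=t_1a_1+t_2a_2$ be an atomic block
made of $(\tau,\gamma+1)$-pieces for a ball $B$. Put $B_0:=AB$ and
$S_k:=\rho^{k+2}B_0$. We claim that $Tb$ is a molecular block with ball
$B_0$ and that $|Tb|_{\rm mb}\ls|b|_{\rm atb}$.

\emph{Cancellation.} Theorem \ref{main} with $p=1$ shows that
$\|Tg\|_1\le C_B\|g\|_q$ for every $g\in L^q(\mu)$ supported in $B$ with
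integral zero, because such a $g$ is an atomic block. The function $b$ is
an $L^q(\mu)$-limit of bounded functions of this kind. Hence
$Tb\in L^1(\mu)$ and $\int_\X Tb\,d\mu=0$. If $p<1$, then also
$Tb\in L^2(\mu)$. Thus $Tb\in\mathcal L$ and $\chi_{\rho^kB_0}Tb\to Tb$ in
$\mathcal L$.

\emph{The terms with $k=0$.} Let $a$ be $a_1$ or $a_2$, with supporting
ball $Q$, and put $\Lambda:=\widetilde K^{(\tau),p}_{Q,B}$. Let $n\ge1$ be
the least integer with $h^nr_Q\ge(A+1)r_B$. Then $B_0\subset h^nQ$, so
$B_0$ is partitioned by
\[
E_1:=B_0\cap hQ,\qquad
E_i:=B_0\cap(h^iQ\setminus h^{i-1}Q)\quad(2\le i\le n).
\]
The ball $R_i:=h^{i+1}Q$ contains $\overline{E_i}$ and has radius less than
$\rho(A+1)r_B$. By the choice of $A$, it lies in $S_0=U_0(B_0)$. With
$s_1:=1$ and $s_i:=\theta(\rho R_i)$ for $i\ge2$, we have
\begin{equation}\label{inner}
\|\chi_{E_i}Ta\|_q
\ls s_i\,\mu(\rho R_i)^{1/q-1}\lambda(B)^{1-1/p}\Lambda^{-\gamma-1}.
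\end{equation}
For $i=1$ this follows from Lemma \ref{leb}, \eqref{size} and
$\rho R_1\subset\tau Q$. For $i\ge2$, \eqref{near} gives
$\|\chi_{E_i}Ta\|_q\ls\mu(\rho R_i)^{1/q}\|a\|_1/\lambda(\rho R_i)$, and we
apply \eqref{L1}.

Now use Lemma \ref{coef} for the coefficient $\Lambda$, first with
$R=\rho Q$ and ratio $h$, then with $R=R_i$ and ratio $\rho$. Since only
boundedly many terms of \eqref{K} have negative index, we obtain
\[
\sum_{i=1}^ns_i^p\ls\Lambda^p,\qquad
\widetilde K^{(\rho),p}_{R_i,S_0}\ls\Lambda .
\]
Also $\lambda(S_0)\ls\lambda(B)$. So \eqref{inner} says that $\chi_{E_i}Ta$
is $Cs_i/\Lambda$ times a $(\rho,\gamma)$-piece for $S_0$. Therefore
$\chi_{B_0}Tb$ is a finite combination of such pieces, and the $p$-th
powers of the coefficients have sum $\ls|b|_{\rm atb}^p$.

\emph{The terms with $k\ge1$.} Put $r_k:=(\rho^{k-1}-\rho^{k-2})r_{B_0}$.
By geometric doubling, $\rho^kB_0\setminus\rho^{k-1}B_0$ can be partitioned
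into at most $M$ non-empty Borel sets $F_{k,j}$ of diameter at most
$r_k/2$, with $M$ independent of $k$ and $b$. Let $B_{k,j}$ be a ball of
radius $r_k$ centered in $F_{k,j}$. Then
\[
\overline{F_{k,j}}\subset B_{k,j}\subset U_k(B_0),\qquad
\widetilde K^{(\rho),p}_{B_{k,j},S_k}\ls1,\qquad
\mu(\rho B_{k,j})\ls\lambda(S_k),
\]
the last two because $r_k$ is comparable to the radius of $S_k$.
By \eqref{far}, \eqref{L1} and \eqref{cmp}, on $F_{k,j}$ we have
\[
|Tb|\ls\rho^{-k\delta}\,
\frac{|b|_{\rm atb}\,\lambda(B)^{1-1/p}}{\lambda(S_k)}
\ls\rho^{-k\kappa}\,|b|_{\rm atb}\,
\frac{\lambda(S_k)^{1-1/p}}{\mu(\rho B_{k,j})}.
\]
Hence $\chi_{F_{k,j}}Tb=\rho^{-k\epsilon}t_{k,j}a_{k,j}$, where $a_{k,j}$
is a $(\rho,\gamma)$-piece for $S_k$ with supporting ball $B_{k,j}$, and
$t_{k,j}:=C\rho^{-k(\kappa-\epsilon)}|b|_{\rm atb}$. Since
$\epsilon<\kappa$, we have $\sum_{k,j}t_{k,j}^p\ls|b|_{\rm atb}^p$. This
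proves the claim.

Finally, let $f=\sum_ib_i$ in $\mathcal L$ with
$\sum_i|b_i|_{\rm atb}^p<\infty$. Then $Tf=\sum_iTb_i$ in $\mathcal L$, by
the $L^2(\mu)$-boundedness of $T$ if $p<1$ and by Theorem \ref{main} if
$p=1$. The theorem now follows from the claim.
\end{proof}

\begin{remark}
Statement (b) is the case $\tau=\rho(\rho+1)$, $\epsilon=\kappa/2$. The
restriction $\rho\ge2$ is not needed, which answers the question in
\cite[Remark 4.12]{flyy}.
\end{remark}

\section{Boundedness of Generalized Fractional Integrals}\label{s5}

Let $\beta\in(0,1)$. A \emph{generalized fractional integral} $T_\beta$ is
defined as in Definition \ref{cz}, with $\lambda^{1-\beta}$ in place of
$\lambda$ in \eqref{k1} and \eqref{k2}. For $r\in(1,1/\beta)$, put
$1/r^*:=1/r-\beta$. Fu, Yang and Yuan \cite[Theorem 1.13]{fyy2} proved that
$T_\beta$ is bounded from $L^r(\mu)$ into $L^{r^*}(\mu)$ for all such $r$
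if and only if it is bounded from $L^1(\mu)$ into
$L^{1/(1-\beta),\infty}(\mu)$.

\begin{theorem}\label{frac}
Let $\beta\in(0,1/2)$, and let $T_\beta$ satisfy these equivalent
conditions. Suppose that $\frac\nu{\nu+\delta}<p<s\le1<q<1/\beta$ and
$1/s=1/p-\beta$. Then, for $\rho>1$, $\gamma\ge1$ and $\epsilon>0$, the
operator $T_\beta$ is bounded from $\Hmb$ and from $\Hatb$ into $L^s(\mu)$.
\end{theorem}

\begin{proof}
Put $\sigma:=1-s(1-\beta)=s(1/p-1)$, and define $T_{\beta,B}$ from
$T_\beta$ as $T_B$ was defined from $T$. The bounds \eqref{near} and
\eqref{far} hold for $T_\beta$ with $w_R^{1-\beta}$ in place of $w_R$.
In the notation of Lemma \ref{key}, we thus obtain
\[
\|T_{\beta,B}a\|_s^s
\ls\int_{\rho Q}|T_\beta a|^s\,d\mu+\|a\|_1^s\,(J_1+J_2+J_3),
\]
where the $J_n$ now contain the power $s(1-\beta)$ of $w_Q$ or $w_B$, and
$\delta s$ replaces $\delta p$. The first term is
\[
\ls\mu(\rho Q)^{1-s/q^*}\|a\|_q^s
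\le\big[\mu(\rho Q)/\lambda(S)\big]^\sigma\ls1 .
\]
Summing \eqref{ann} with $u=s(1-\beta)$ over the same annuli as before
gives
\[
J_1\ls\lambda(S)^\sigma\Lambda^p,\qquad
J_2\ls(k+1)\lambda(S)^\sigma,\qquad
J_3\ls\lambda(S)^\sigma\sum_{i\ge1}\rho^{-i\kappa s}.
\]
By \eqref{L1} and $s>p$, we have
$\|a\|_1^s\le\lambda(S)^{-\sigma}\Lambda^{-p}$. Hence
$\|T_{\beta,B}a\|_s^s\ls k+1$.

The operator $T_\beta$ turns convergence in $L^1(\mu)$ or in $L^2(\mu)$
into convergence in measure, since $2<1/\beta$. So, as in the proof of
Theorem \ref{main}, a block \eqref{form} satisfies
\[
\|T_\beta b\|_s^s\ls\sum_i(k_i+1)|t_i|^s
\le\Big[\sum_i(k_i+1)|t_i|^p\Big]^{s/p}\ls|b|_*^s,
\]
and $f=\sum_ib_i$ satisfies
$\|T_\beta f\|_s^s\ls\sum_i|b_i|_*^s\le(\sum_i|b_i|_*^p)^{s/p}$.
\end{proof}

\begin{remark}
The case $\epsilon=\delta$ corresponds to
\cite[Theorem 5.3 and Corollary 5.4]{flyy}. The hypothesis there names only
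the exponent $r=q$, and the proof begins by citing \cite{fyy2} for the
$L^2$ and weak type bounds. We have stated the hypothesis in the form in
which it appears in \cite[Theorem 1.13]{fyy2}.
\end{remark}

\end{document}
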